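\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iJ}{\mathcal{J}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iM}{\mathcal{M}}
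\newcommand{\iN}{\mathcal{N}}
\newcommand{\iO}{\mathcal{O}}
\newcommand{\iT}{\mathcal{T}}
\newcommand{\iU}{\mathcal{U}}
\newcommand{\iV}{\mathcal{V}}
\newcommand{\iW}{\mathcal{W}}

\begin{document}

\title{Dimensions of all fibers of generic continuous maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact metric space. Balka found the largest topological, Hausdorff, and packing dimension among the fibers of a generic map $f\in C(K,\RR^n)$. We compute the dimension of every fiber, for every countably stable and measurable notion of dimension. There is an explicit function $\varphi$ on $K$ such that the dimension of a fiber is the supremum of $\varphi$ on that fiber after $n$ points are discarded. Balka's formula for the maximum fails in this generality, and we find the invariant which replaces it.

The main tool is a transfer principle: outside at most $n$ points, each fiber of a generic map agrees locally with a generic zero set. We also prove that a generalized Hausdorff measure is either zero or non-$\sigma$-finite on each fiber, and we compute the upper box and Assouad dimensions of all fibers. Finally, we answer a question of Balka. If $\dim_T K\geq n\geq 2$, then the boundary of a generic image has packing dimension $n$ and non-$\sigma$-finite $(n-1)$-dimensional Hausdorff measure.
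\end{abstract}

\maketitle

\section{Introduction}

The fibers of continuous maps which are generic in the sense of Baire category have a long history. Bruckner and Garg \cite{BG} described their topology for real functions on an interval, and Kato \cite{Ka} treated maps on compact metric spaces. Their Hausdorff dimension was found by Kirchheim \cite{Ki} for maps on cubes.

Throughout, $n\in\NN^+$ and $K$ is a non-empty compact metric space. The space $C(K,\RR^n)$ carries the maximum norm. We write $\dim_T$, $\dim_H$, and $\dim_P$ for topological, Hausdorff, and packing dimension. The empty set has dimension $-1$.

\subsection{The largest dimension of a fiber}
For a general $K$, the largest Hausdorff dimension of a fiber was determined by Balka, Buczolich, and Elekes \cite{BBE,BBE2} if $n=1$, and by Balka \cite{B1} for all $n$. The strongest result known to us is \cite[Theorems~4.2 and~7.2]{B2}. It uses the invariant
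\[d^n_*(K)=\inf\{\dim_*(K\setminus F): F\subset K \textrm{ is } F_\sigma \textrm{ and } \dim_T F<n\}.\]

\begin{theorem}[Balka]\label{t:B}
Let $\dim_T K\geq n$ and $\dim_*\in\{\dim_T,\dim_H,\dim_P\}$. A generic $f\in C(K,\RR^n)$ satisfies $\max_y \dim_* f^{-1}(y)=d^n_*(K)$, and the set $\{y:\dim_* f^{-1}(y)\geq d\}$ has non-empty interior for each $d<d^n_*(K)$.
\end{theorem}

The three dimensions are handled there by separate arguments. The dimension of every fiber over $\inter f(K)$ is obtained under a homogeneity assumption on $K$, see \cite[Theorem~5.2]{B2}.

\subsection{The Main Theorem}
We determine the dimension of every fiber, for an arbitrary $K$ and for a general class of dimensions. Let $\iK(K)$ be the space of compact subsets of $K$, and let $\sigma(\mathbf A)$ be the $\sigma$-algebra generated by the analytic sets.

\begin{definition}
A \emph{regular dimension} is a $\sigma(\mathbf A)$-measurable function $\dim_*$ on $\iK(K)$, with values in $[-1,\infty]$, such that $\dim_*\emptyset=-1$, singletons have dimension $0$, and $\dim_* S\leq \sup_i\dim_* S_i$ whenever $S\subset\bigcup_{i=1}^\infty S_i$.
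\end{definition}

The dimensions $\dim_T$, $\dim_H$, and $\dim_P$ are regular. For their measurability see \cite{MM} and \cite[Lemma~5.5]{B2}. Theorem~\ref{t:B} fails for some regular dimensions, see Theorem~\ref{t:ex}. The remedy is to replace the $G_\delta$ set $K\setminus F$ by a $G_\delta$ family of compact sets.

\begin{definition}
Let $A\subset K$ be compact. A family $\iJ\subset\iK(A)$ is \emph{$n$-separating} if it is hereditary and for any $n$ pairs $(A_i,B_i)$ of disjoint closed subsets of $A$ there are partitions $P_i$ in $A$ between $A_i$ and $B_i$ with $\bigcap_{i=1}^n P_i\in\iJ$. Set
\begin{align*}
\delta^n_*(A)&=\inf\Big\{\sup_{S\in\iJ}\dim_* S: \iJ\subset \iK(A) \textrm{ is $n$-separating and } G_\delta\Big\},\\
\varphi(x)&=\lim_{r\to0+}\max\{0,\delta^n_*(B(x,r))\}\qquad (x\in K).
\end{align*}
The supremum of $\varphi$ over the empty set is understood to be $0$.
\end{definition}

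\begin{theorem}[Main Theorem]\label{t:main}
Let $\dim_*$ be a regular dimension. A generic $f\in C(K,\RR^n)$ has the following properties.
\begin{enumerate}[(i)]
\item For every $y\in f(K)$ we have
\[\dim_* f^{-1}(y)=\inf_{\#E\leq n}\ \sup_{x\in f^{-1}(y)\setminus E}\varphi(x)=\liminf_{z\to y}\ \sup_{x\in f^{-1}(z)}\varphi(x).\]
\item The set $\{y\in\RR^n:\dim_* f^{-1}(y)>d\}$ is open for every $d\geq0$.
\item If $\dim_T K\geq n$, then $\max_y\dim_* f^{-1}(y)=\delta^n_*(K)$.
\end{enumerate}
If $\dim_*\in\{\dim_T,\dim_H,\dim_P\}$, then $\delta^n_*(A)=d^n_*(A)$ for all compact $A\subset K$.
\end{theorem}

Parts (ii) and (iii) extend Theorem~\ref{t:B} to all regular dimensions. Part (i) appears to be new even for Hausdorff dimension and $n=1$. Countable stability cannot be weakened to finite stability (Remark~\ref{r:box}). Under the continuum hypothesis, measurability cannot be dropped (Remark~\ref{r:CH}).

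\subsection{Fibers and generic zero sets}
The Main Theorem rests on a principle which reduces local questions about all fibers to questions about a single fiber. We prove it in Section~\ref{s:transfer}.

\begin{theorem}\label{t:transfer}
Let $\iG\subset C(K,\RR^n)$ be co-meager. Let $E_f(y)$ be the set of points $x\in f^{-1}(y)$ for which there are no $g\in\iG$ and neighborhood $U$ of $x$ with
\[f^{-1}(y)\cap U=g^{-1}(0)\cap U.\]
Then for a generic $f\in C(K,\RR^n)$ we have
\begin{enumerate}[(i)]
\item $\#E_f(y)\leq n$ for all $y\in\RR^n$,
\item $\dim_H\{y:\#E_f(y)\geq k\}\leq n-k$ for all $1\leq k\leq n$.
\end{enumerate}
\end{theorem}

Both bounds are sharp. If $\dim_T K<n$ and $\iG$ consists of the maps without zeros, then (i) is Hurewicz's theorem that a generic map is at most $n$-to-one. Bounds of the same kind, for particular topological properties of fibers, appear in \cite{BG,Ka}.

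\subsection{Ideals and measures}
In Section~\ref{s:ideal} we decide which fibers are small, for any measurable notion of smallness.

\begin{theorem}\label{t:ideal}
Let $\iI\subset\iK(K)$ be a $\sigma$-ideal which contains the singletons and belongs to $\sigma(\mathbf A)$. There is a compact set $K_\iI\subset K$ such that for a generic $f\in C(K,\RR^n)$ and all $y\in\RR^n$ the following are equivalent:
\begin{enumerate}[(i)]
\item $f^{-1}(y)\notin\iI$;
\item $\#(f^{-1}(y)\cap K_\iI)>n$;
\item $y\in\inter f(K_\iI)$;
\item $f^{-1}(y)$ contains $2^{\aleph_0}$ pairwise disjoint compact sets not belonging to $\iI$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:gauge}
Let $h$ be a continuous gauge function with $h(0)=0$. Let $K_h$ be the set of $x\in K$ such that no ball $B(x,r)$ with $r>0$ is the union of an $\iH^h$-null set and an $F_\sigma$ set of topological dimension less than $n$. For a generic $f\in C(K,\RR^n)$ the measure $\iH^h$ is not $\sigma$-finite on $f^{-1}(y)$ if $y\in\inter f(K_h)$, and $\iH^h(f^{-1}(y))=0$ for all other $y$.
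\end{corollary}

Non-$\sigma$-finiteness of fibers was studied by Kirchheim \cite{Ki} on cubes, and in \cite[Theorem~4.12]{B2} for packing measures on homogeneous spaces.

\subsection{Upper box and Assouad dimensions}
These dimensions are only finitely stable, and they obey a different formula, proved in Section~\ref{s:box}. The \emph{core} $K_0$ is the complement in $K$ of the largest open set of topological dimension less than $n$.

\begin{theorem}\label{t:box}
Let $\dim_T K\geq n$ and let $\dim_*$ be the upper box or the Assouad dimension. For $x\in K_0$ let $\lambda(x)=\lim_{r\to0+}\dim_*(K_0\cap B(x,r))$. For a generic $f\in C(K,\RR^n)$, the accumulation points of all fibers lie in $K_0$, and every infinite fiber satisfies
\[\dim_* f^{-1}(y)=\max\{\lambda(x): x \textrm{ is an accumulation point of } f^{-1}(y)\}.\]
Moreover, $\max_y\dim_* f^{-1}(y)=\dim_* K_0=d^n_*(K)$.
\end{theorem}

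\subsection{The boundary of generic images}
If $\dim_T K\geq n$, then $\dim_H\partial f(K)=n-1$ for a generic $f$ by \cite[Theorem~6.1]{B2}. In Section~\ref{s:bd} we answer both parts of \cite[Question~1.12]{B2} affirmatively.

\begin{theorem}\label{t:bd}
Let $\dim_T K\geq n\geq2$. For a generic $f\in C(K,\RR^n)$ we have
\begin{enumerate}[(i)]
\item $\dim_P\partial f(K)=n$,
\item every line segment joining $\inter f(K)$ to $\RR^n\setminus f(K)$ meets $\partial f(K)$ in an uncountable set,
\item $\iH^{n-1}$ is not $\sigma$-finite on $\partial f(K)$.
\end{enumerate}
\end{theorem}

\subsection{An open question}
Lower box dimension is not finitely stable, and our results do not cover it.

\begin{question}
What is the lower box dimension of each fiber of a generic map?
\end{question}

\section{Preliminaries}

Closed and open balls are denoted by $B(x,r)$ and $U(x,r)$, and $B(X,r)$ is the closed $r$-neighborhood of a set $X$. For a compact metric space $A$ we abbreviate $C(A,\RR^n)$ to $C(A)$, and we write $Z(u)=u^{-1}(0)$. Fix a countable family $\iB$ of closed balls of $K$ such that each point is interior to arbitrarily small members of $\iB$.

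The space $\iK(A)$ carries the Hausdorff metric, with $\emptyset$ as an isolated point. A family of compact sets is \emph{hereditary} if it is closed under taking compact subsets. It is a \emph{$\sigma$-ideal} if it contains each compact set covered by countably many of its members. A \emph{partition} between two sets is the complement of the union of disjoint open neighborhoods of them.

The map $u\mapsto Z(u)$ is upper semicontinuous, hence Borel. Thus $\{u:Z(u)\in\iI\}$ has the Baire property whenever $\iI\in\sigma(\mathbf A)$. See \cite{Ke} for the descriptive set theory we use.

Let $A\subset K$ be compact and $f\in C(K)$. By Tietze's theorem each $u\in C(A)$ has an extension $g\in C(K)$ with $\|g-f\|=\|u-f|_A\|$. So the restriction map $C(K)\to C(A)$ is continuous, open, and onto. We will use the next fact without reference.

\begin{fact}
Preimages and images of co-meager sets under the restriction map are co-meager.
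\end{fact}

\begin{proof}
Preimages of dense open sets are dense and open. The image of a dense $G_\delta$ set $\iG$ is analytic, so it has the Baire property. If it were meager in a non-empty open set, then $\iG$ would be meager in the preimage of that set.
\end{proof}

\begin{fact}\label{f:her}
If $\iU\subset\iK(A)$ is hereditary and open, then $\{u\in C(A):Z(u)\in\iU\}$ is open. Each hereditary $G_\delta$ family is a countable intersection of hereditary open families.
\end{fact}

\begin{proof}
Each member of $\iU$ has a closed neighborhood in $\iU$, which gives the first claim. For the second, replace each open family $\iU$ in a $G_\delta$ representation by $\{S:\iK(S)\subset\iU\}$. This family is hereditary, and its complement is compact.
\end{proof}

For the next theorem see \cite[Theorems~VI~1 and~VI~2]{HW} and \cite[Lemma~4.18]{B2}.

\begin{theorem}\label{t:HW}
Let $A$ be a compact metric space.
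\begin{enumerate}[(i)]
\item We have $\dim_T A<n$ iff the open set $\{u\in C(A):Z(u)=\emptyset\}$ is dense.
\item If $\dim_T A\geq n$, then for each ball $B(y,r)\subset\RR^n$ there is a continuous map $u\colon A\to B(y,r)$ such that $B(y,r-t)\subset v(A)$ for all $0<t<r$ and $v\in B(u,t)$.
\end{enumerate}
\end{theorem}

The following is \cite[Theorem~4.14]{B2}. Its first half is due to Kato \cite{Ka}.

\begin{theorem}[Kato, Balka]\label{t:KB}
Let $A$ be compact with $\dim_T A\geq n$. For a generic $u\in C(A)$ we have $\#u^{-1}(y)\leq n$ for all $y\in\partial u(A)$, and $\#u^{-1}(y)=2^{\aleph_0}$ for all $y\in\inter u(A)$.
\end{theorem}

We call a compact set \emph{$n$-full} if its non-empty relatively open subsets have topological dimension at least $n$. Such a set has no isolated points. If $\dim_T K\geq n$, then by \cite[Lemma~2.15]{B2} the core $K_0$ is $n$-full and
\begin{equation}\label{e:core}
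\inter f(K_0)=\inter f(K)\quad\textrm{for a generic } f\in C(K).
\end{equation}

\begin{lemma}\label{l:plant}
Let $f\in C(K)$ and $\eps>0$. Let $N,A_1,\dots,A_m\subset K$ be pairwise disjoint compact sets with $\dim_T A_i\geq n$ and $f(A_i)\subset B(y_i,\eps)$. Then there is a $g\in B(f,4\eps)$ such that $g=f$ on $N$, and $B(y_i,2\eps)\subset g'(A_i)$ for all $i$ and all $g'\in B(g,\eps)$.
\end{lemma}

\begin{proof}
Define $g$ on $A_i$ by Theorem~\ref{t:HW}~(ii) with the ball $B(y_i,3\eps)$, let $g=f$ on $N$, and extend.
\end{proof}

\begin{corollary}\label{c:point}
If $L\subset K$ is $n$-full and $x\in L$, then $f(x)\in\inter f(L)$ for a generic $f\in C(K)$.
\end{corollary}

\begin{proof}
Given $f$ and $\eps$, take a closed ball $A_1$ of $L$ with $x\notin A_1$ and $f(A_1)\subset B(f(x),\eps)$. Apply Lemma~\ref{l:plant} with $N=\{x\}$. Every $g'\in B(g,\eps)$ satisfies $g'(x)\in\inter g'(L)$.
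\end{proof}

\section{Fibers and generic zero sets}\label{s:transfer}

This section is devoted to Theorem~\ref{t:transfer}. Adding constants to $f$ gives too little freedom to separate its exceptional values, so we use homeomorphisms of the target.

For a compact space $A$ let $\Gamma$ be the group of homeomorphisms of $A\times\RR^n$ of the form $(x,p)\mapsto(x,\gamma_x(p))$ with $\gamma_x(0)=0$. It acts on $C(A)$ by homeomorphisms through $(\gamma u)(x)=\gamma_x(u(x))$, and $Z(\gamma u)=Z(u)$. A subset of $C(A)$ is \emph{invariant} if it is a union of orbits. The next proof is in the spirit of the Vaught transform, see \cite[Section~16.B]{Ke}.

\begin{lemma}\label{l:inv}
Let $\iG\subset C(A)$ be co-meager. There are invariant dense open sets $\iO_j\subset C(A)$, $j\in\NN$, such that each $u\in\bigcap_j\iO_j$ is a limit of maps $g\in\iG$ with $Z(g)=Z(u)$.
\end{lemma}

\begin{proof}
Choose dense open sets $\iG_k$ with $\bigcap_k\iG_k\subset\iG$. For each $k$ and each $\iW$ in a countable basis of $C(A)$ let
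\[\iO_{k,\iW}=\Gamma(\iG_k\cap\iW)\cup\big(C(A)\setminus\cl(\Gamma\iW)\big).\]
This set is open and invariant. It is dense, because $\Gamma(\iG_k\cap\iW)$ is dense in $\Gamma\iW$.

Let $u$ belong to all these sets, and let $Y=\cl(\Gamma u)$. If $\iW$ meets $Y$, then $u\in\Gamma\iW$. Hence $u\in\Gamma(\iG_k\cap\iW)$, so $\iG_k\cap\iW$ meets $Y$. Therefore each $\iG_k\cap Y$ is dense and open in $Y$.

All members of $Y$ vanish on $Z(u)$. Those having no zero in the $\sigma$-compact set $A\setminus Z(u)$ form a $G_\delta$ subset of $Y$, which is dense since it contains $\Gamma u$. Baire's theorem in $Y$ completes the proof.
\end{proof}

The shifted grids in the next proof are a classical device of dimension theory.

\begin{lemma}\label{l:grid}
Let $1\leq k\leq n+1$, let $B_1,\dots,B_k\subset K$ be disjoint compact sets, and let $\iM_i\subset C(B_i)$ be invariant, closed, and nowhere dense. Define
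\[Y(f)=\{y\in\RR^n:(f-y)|_{B_i}\in\iM_i \textrm{ for all } i\}.\]
For a generic $f\in C(K)$ we have $\dim_H Y(f)\leq n-k$ if $k\leq n$, and $Y(f)=\emptyset$ if $k=n+1$.
\end{lemma}

\begin{proof}
Fix a closed ball $D\subset\RR^n$. If $k\leq n$, fix $s>n-k$ and $\eta>0$, and call an open set $V\subset\RR^n$ \emph{small} if its $s$-dimensional Hausdorff content is less than $\eta$. If $k=n+1$, call only the empty set small. The maps $f$ for which $Y(f)\cap D$ lies in a small open set form an open subset of $C(K)$. It suffices to show that this subset is dense.

Let $f\in C(K)$ and $\eps>0$. After a small perturbation we may assume that $(f-q)|_{B_i}\notin\iM_i$ for all $q\in\QQ^n$ and all $i$. Then the closed sets
\[Y_i=\{y:(f-y)|_{B_i}\in\iM_i\}\]
are nowhere dense. Consider the grids
\[H_i=\Big\{y\in\RR^n: y_j\in\eps\Big(\ZZ+\frac{i}{n+1}\Big)\textrm{ for some } j\Big\}\qquad(1\leq i\leq k).\]
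A point of $\bigcap_i H_i$ has $k$ different coordinates in a fixed countable set. So $\bigcap_iH_i$ is empty if $k=n+1$, and otherwise it lies in countably many $(n-k)$-dimensional affine subspaces. By compactness there are a small open set $V$ and $\rho>0$ with
\begin{equation}\label{e:grid}
D\cap\bigcap_{i=1}^k B(H_i,\rho)\subset V.
\end{equation}

The grid $H_i$ cuts $\RR^n$ into closed cubes of side $\eps$. In each such cube $Q$ choose $p\in\inter Q\setminus Y_i$, and consider the homeomorphism
\[p+t(q-p)\mapsto p+t^{1/m}(q-p)\qquad(q\in\partial Q,\ 0\leq t\leq1).\]
It fixes $\partial Q$, and for large $m$ it moves $Y_i\cap Q$ into $B(\partial Q,\rho)$. These maps combine to a homeomorphism $h_i$ of $\RR^n$ which moves points by at most $\eps\sqrt n$ and satisfies $h_i(Y_i)\subset B(H_i,\rho)$.

Choose $g\in B(f,\eps\sqrt n)$ with $g=h_i\circ f$ on each $B_i$. If $y=h_i(z)$, then on $B_i$ we have $g-y=\gamma\circ(f-z)$, where $\gamma(p)=h_i(p+z)-y$ is a homeomorphism fixing $0$. As $\iM_i$ is invariant, we obtain $Y(g)=\bigcap_ih_i(Y_i)$. Thus $Y(g)\cap D\subset V$ by \eqref{e:grid}.
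\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
For each $B\in\iB$ apply Lemma~\ref{l:inv} to $\{g|_B:g\in\iG\}$. Denote the complements of the resulting open sets by $\iM_{B,j}$. A generic $f$ satisfies the conclusion of Lemma~\ref{l:grid} for all of the countably many tuples $(\iM_{B_1,j_1},\dots,\iM_{B_k,j_k})$ with $k\leq n+1$ and disjoint $B_1,\dots,B_k\in\iB$.

Suppose that $x_1,\dots,x_k\in E_f(y)$ are distinct. Choose disjoint $B_i\in\iB$ with $x_i\in\inter B_i$. No $g\in\iG$ satisfies $Z(g)\cap B_i=f^{-1}(y)\cap B_i$, so $(f-y)|_{B_i}\in\iM_{B_i,j_i}$ for some $j_i$. Hence $y\in Y(f)$ for one of our tuples. Both claims follow.
\end{proof}

\begin{remark}
To see that the bounds are sharp, let $K$ consist of $n$ disjoint copies of $[-1,1]^{n-1}$, and let $\iG$ be the set of maps without zeros. Then $E_f(y)=f^{-1}(y)$. Let $f_0$ embed the $i$th copy naturally in the hyperplane $\{y_i=0\}$. If $f$ is close to $f_0$, then the images of the first $k$ copies have a common point whose last $n-k$ coordinates are any prescribed small numbers. Indeed, this asks us to solve a small perturbation of an invertible linear system, which is possible by Brouwer's theorem.
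\end{remark}

\section{Ideals and measures}\label{s:ideal}

We now prove Theorem~\ref{t:ideal} and Corollary~\ref{c:gauge}. Fix $\iI$ as in the theorem.

\begin{definition}
A compact set $A\subset K$ is \emph{$\iI$-negligible} if $Z(u)\in\iI$ for a generic $u\in C(A)$, or equivalently, if $Z(g)\cap A\in\iI$ for a generic $g\in C(K)$. Let $K_\iI$ be the compact set of points having no $\iI$-negligible neighborhood.
\end{definition}

Part (ii) of the next lemma is an abstract relative of \cite[Lemma~7.5]{B2}.

\begin{lemma}\label{l:kernel}
The set $K_\iI$ is $n$-full, and a generic $g\in C(K)$ satisfies the following:
\begin{enumerate}[(i)]
\item $Z(g)\setminus K_\iI$ is covered by countably many members of $\iI$,
\item $Z(g)\cap B\notin\iI$ for every $B\in\iB$ whose interior meets $Z(g)\cap K_\iI$.
\end{enumerate}
\end{lemma}

\begin{proof}
The negligible sets form a $\sigma$-ideal, and countably many of them cover $K\setminus K_\iI$. This gives (i). It also shows that $B\cap K_\iI$ is not negligible if $B\in\iB$ and $\inter B$ meets $K_\iI$. Compact sets of topological dimension less than $n$ are negligible by Theorem~\ref{t:HW}~(i), so $K_\iI$ is $n$-full.

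For a fixed $B$, the maps satisfying (ii) form a set with the Baire property. So it is enough to show that this set is non-meager in every non-empty open $\iW\subset C(K)$. We may assume that some $g_0\in\iW$ vanishes at a point $x\in K_\iI\cap\inter B$, as otherwise all members of $\iW$ satisfy (ii). Choose $\eps>0$ with $U(g_0,2\eps)\subset\iW$, and a closed ball $A\subset B$ centered at $x$ on which $|g_0|\leq\eps$.

As $A$ is not negligible, the set $\iN=\{u\in C(A):Z(u)\notin\iI\}$ is co-meager in a non-empty bounded open set $\iV$. Multiplication by positive scalars preserves $\iN$, so we may assume that $\iV\subset U(0,\eps)$. Then $\{g\in U(g_0,2\eps):g|_A\in\iV\}$ is non-empty and open. A generic member $g$ of it has $Z(g)\cap A\notin\iI$, hence $Z(g)\cap B\notin\iI$.
\end{proof}

For statement (iv) of Theorem~\ref{t:ideal} we show that the preimage of a generic Cantor set behaves like a generic zero set.

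\begin{lemma}\label{l:comp}
Let $A$ be compact and let $\iO\subset C(A)$ be invariant and dense. Let $D\subset\RR^n$ be a closed ball, and let $\psi\colon D\to\RR^n$ be a smooth map with regular value $0$ and no zeros on $\partial D$. Then each $f\in C(A)$ with $f(A)\subset\inter D$ is a limit of maps $f'$ such that $\psi\circ f'\in\iO$.
\end{lemma}

\begin{proof}
Choose $r>0$ such that $\psi^{-1}(B(0,3r))$ is a finite disjoint union of compact sets $N_i$, each mapped homeomorphically onto $B(0,3r)$. Let $v=\psi\circ f$. Take a continuous $\chi\colon A\to[0,1]$ with $\chi=1$ on $\{|v|\leq r\}$ and $\chi=0$ on $\{|v|\geq2r\}$. For $0<\eta<r/2$ pick $w\in\iO\cap U(v,\eta)$, and let $v'=v+\chi\cdot(w-v)$. Define
\[f'=(\psi|_{N_i})^{-1}\circ v' \textrm{ on } \{|v|\leq2r\}\cap f^{-1}(N_i),\qquad f'=f \textrm{ on } \{|v|\geq2r\}.\]
Then $f'$ is continuous, $\psi\circ f'=v'$, and $f'\to f$ as $\eta\to0$.

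It remains to show that $v'\in\Gamma w$. We have $v'=w$ on $\{|v|\leq r\}$, and there we let $\gamma_x$ be the identity. On $\{|v|\geq r\}$ we have $|v'-w|<r/2<|w|$, so the linear maps
\[\gamma_x(p)=p+\frac{\langle p,w(x)\rangle}{|w(x)|^2}\,(v'(x)-w(x))\]
are invertible. The two definitions agree on $\{|v|=r\}$. Hence $\gamma\in\Gamma$ and $\gamma w=v'$.
\end{proof}

\begin{lemma}\label{l:thick}
Let $A\subset K$ be compact. For a generic $u\in C(A)$, either $Z(u)\in\iI$, or $Z(u)$ contains $2^{\aleph_0}$ pairwise disjoint compact sets not belonging to $\iI$.
\end{lemma}

\begin{proof}
The set $\iN=\{u:Z(u)\notin\iI\}$ differs from an open set $\iW$ by a meager set. Choose dense open sets $\iG_k\subset C(A)$ such that $\iG=\iW\cap\bigcap_k\iG_k\subset\iN$. Let $\iT$ be the set of $u\in C(A)$ for which there is a continuous map $t\mapsto u_t$ from $2^\NN$ to $\iG$ such that the sets $Z(u_t)$ are pairwise disjoint subsets of $Z(u)$. By compactness this is a $G_\delta$ condition on the pair $(u,(u_t)_t)$, so $\iT$ is analytic. It is enough to prove that $\iT$ is co-meager in $\iW$.

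Suppose not. Then $\iT$ is meager in a ball $\iV=U(f_0,2\eps)\subset\iW$. Apply Lemma~\ref{l:inv} to the complement of $\iT\cap\iV$. Since membership in $\iT$ depends only on the zero set, we obtain invariant dense open sets $\iO_j$ with
\begin{equation}\label{e:T}
\iT\cap\iV\cap\bigcap_j\iO_j=\emptyset.
\end{equation}
Let $D=B(0,\|f_0\|+2\eps)\subset\RR^n$ and
\[\Omega=U(\mathrm{id}_D,\eps)\times U(f_0,\eps)\subset C(D)\times C(A).\]
If $(\psi,f)\in\Omega$, then $\psi\circ f\in\iV$ and $Z(\psi)\subset U(0,\eps)$, so $f-z\in\iV$ for all $z\in Z(\psi)$. We claim that a generic $(\psi,f)\in\Omega$ has the following properties:
\begin{enumerate}[(a)]
\item $Z(\psi)$ is uncountable,
\item $f-z\in\iG_k$ for all $z\in Z(\psi)$ and all $k$,
\item $\psi\circ f\in\iO_j$ for all $j$.
\end{enumerate}
Brouwer's theorem gives $0\in\inter\psi(D)$, so (a) follows from Theorem~\ref{t:KB}. For fixed $k$ and $j$ the conditions (b) and (c) are open. By Sard's theorem, the smooth maps $\psi$ with regular value $0$ are dense. Such a $\psi$ has finitely many zeros, so (b) holds for a dense set of maps $f$. So does (c), by Lemma~\ref{l:comp}. This proves the claim.

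Take such a pair and a Cantor set $P\subset Z(\psi)$. The maps $f-z$ with $z\in P$ belong to $\iG$, and their zero sets are disjoint subsets of $Z(\psi\circ f)$. Thus $\psi\circ f\in\iT$, which contradicts \eqref{e:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ideal}]
Let $\iG$ be the co-meager set of maps $g\in C(K)$ which satisfy the conclusions of Lemma~\ref{l:kernel}, and whose restrictions to all $B\in\iB$ satisfy that of Lemma~\ref{l:thick}. Let $f$ be generic, so that Theorem~\ref{t:transfer} applies to it with this $\iG$.

Since $K_\iI$ is empty or has topological dimension at least $n$, Theorem~\ref{t:KB} shows that (ii) and (iii) are equivalent. Clearly (iv) implies (i).

By the Lindel\"of property, $f^{-1}(y)\setminus(K_\iI\cup E_f(y))$ is covered by countably many sets $Z(g)\setminus K_\iI$ with $g\in\iG$, hence by countably many members of $\iI$. If (ii) fails, then the rest of the fiber is finite, so $f^{-1}(y)\in\iI$. Thus (i) implies (ii).

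Finally, assume (ii). As $\#E_f(y)\leq n$, there is a point $x\in(f^{-1}(y)\cap K_\iI)\setminus E_f(y)$. Choose $g\in\iG$ and $B\in\iB$ with $x\in\inter B$ and $f^{-1}(y)\cap B=Z(g)\cap B$. This set is not in $\iI$ by Lemma~\ref{l:kernel}~(ii), and Lemma~\ref{l:thick} yields (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gauge}]
The compact $\iH^h$-null sets form a $G_\delta$ $\sigma$-ideal $\iI$ containing the singletons. A $\sigma$-finite measure cannot be positive on uncountably many disjoint compact sets. So by Theorem~\ref{t:ideal} we only need to check that $K_\iI=K_h$.

Suppose that a compact set $A$ is the union of a null set and an $F_\sigma$ set $F$ with $\dim_T F<n$. A generic map has no zero in $F$, so $A$ is negligible.

Conversely, let $A$ be negligible. Choose a dense sequence $u_j\in C(A)$ with null zero sets, and a null $G_\delta$ set $G\supset\bigcup_jZ(u_j)$. Every compact subset of $A\setminus G$ has topological dimension less than $n$ by Theorem~\ref{t:HW}~(i). The countable sum theorem gives $\dim_T(A\setminus G)<n$.
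\end{proof}

\section{The Main Theorem}\label{s:main}

To deduce Theorem~\ref{t:main} we need an intrinsic description of negligible sets. After proving the theorem we examine its hypotheses.

\subsection{Separating families}
Partitions are related to fibers in a similar way in \cite{B1,B2}.

\begin{lemma}\label{l:sep}
A hereditary family $\iJ\subset\iK(A)$ is $n$-separating iff $\{u:Z(u)\in\iJ\}$ is dense in $C(A)$.
\end{lemma}

\begin{proof}
Assume density, and let the pairs $(A_i,B_i)$ be given. Choose $u=(u_1,\dots,u_n)$ with $Z(u)\in\iJ$ such that $u_i<0$ on $A_i$ and $u_i>0$ on $B_i$. Then the partitions $P_i=u_i^{-1}(0)$ work.

Conversely, let $f\in C(A)$ and $\eps>0$. Take partitions $P_i$ between $A_i=\{f_i\leq-\eps\}$ and $B_i=\{f_i\geq\eps\}$ whose intersection is in $\iJ$. There are continuous functions $u_i\colon A\to[-\eps,\eps]$ with zero set $P_i$, equal to $-\eps$ on $A_i$ and to $\eps$ on $B_i$. Redefine $u_i$ to be $f_i$ on $A_i\cup B_i$. Then $u_i$ is continuous, $|u_i-f_i|\leq2\eps$, and $Z(u)=\bigcap_iP_i$.
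\end{proof}

Matheron and Zelen\'y \cite{MZ} proved that a co-meager, co-analytic, hereditary family of compact sets contains a dense hereditary $G_\delta$ family. The next lemma is an analogue for zero sets.

\begin{lemma}\label{l:Gd}
Let $\iI\subset\iK(A)$ be hereditary. Then $Z(u)\in\iI$ for a generic $u\in C(A)$ iff $\iI$ contains an $n$-separating $G_\delta$ family.
\end{lemma}

\begin{proof}
If $\iJ$ is $n$-separating and $G_\delta$, then $\{u:Z(u)\in\iJ\}$ is a dense $G_\delta$ set by Lemma~\ref{l:sep} and Fact~\ref{f:her}. This gives one direction.

For the other, choose dense open sets $\iG_k\subset C(A)$ such that $Z(g)\in\iI$ for all $g\in\bigcap_k\iG_k$. Let $f$ run over a countable dense subset of $C(A)$, and $\eps$ over the positive rationals. With $D=\{|f|\leq\eps\}$ define the hereditary families
\[\iU_{f,\eps,k}=\{S\in\iK(A): \textrm{some } g\in\iG_k\cap U(f,2\eps) \textrm{ vanishes on } S\cap D\}.\]
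They are open, because a witness $g$ can be perturbed to vanish on a neighborhood of $S\cap D$.

We check that $\{u:Z(u)\in\iU_{f,\eps,k}\}$ is dense. Let $u_0\in C(A)$ and $\eta>0$, and choose $c>0$ with $\|cu_0\|<\eps$. Then $cu_0|_D$ extends to a member of $U(f,2\eps)$. So there is a $g\in\iG_k\cap U(f,2\eps)$ with $|g-cu_0|<c\eta$ on $D$. Extend $c^{-1}g|_D$ to a map $u\in U(u_0,\eta)$. Then $g$ witnesses that $Z(u)\in\iU_{f,\eps,k}$.

By Fact~\ref{f:her}, Baire's theorem, and Lemma~\ref{l:sep}, the intersection $\iJ$ of all the families $\iU_{f,\eps,k}$ is $n$-separating and $G_\delta$. It remains to show that each $S\in\iJ$ belongs to $\iI$.

Let $Y=\{g\in C(A):g|_S=0\}$. Given $g_0\in Y$ and a rational $\eps>0$, choose $f\in U(g_0,\eps)$ from our countable set. Then $S\subset D$, so $\iG_k\cap Y$ meets $U(g_0,3\eps)$. Thus each $\iG_k\cap Y$ is dense and open in the complete space $Y$. Hence there is a $g\in\bigcap_k\iG_k$ with $S\subset Z(g)$, and therefore $S\in\iI$.
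\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $d\geq0$ let $\iI_d=\{S\in\iK(K):\dim_* S\leq d\}$. Theorem~\ref{t:ideal} applies to $\iI_d$; write $L_d=K_{\iI_d}$. As $\iI_d=\bigcap_j\iI_{d+1/j}$, Lemma~\ref{l:Gd} shows that a compact set $A$ is $\iI_d$-negligible iff $\delta^n_*(A)\leq d$. In particular, $\max\{0,\delta^n_*\}$ is monotone, so $\varphi$ is well defined, and
\begin{equation}\label{e:sand}
\{\varphi>d\}\subset L_d\subset\{\varphi\geq d\}.
\end{equation}
By Theorem~\ref{t:ideal}, a generic $f$ satisfies
\begin{equation}\label{e:equiv}
\dim_* f^{-1}(y)>d\iff\#(f^{-1}(y)\cap L_d)>n\iff y\in\inter f(L_d)
\end{equation}
for all $y\in\RR^n$ and all rational $d\geq0$. Taking unions over rational values of $d$ gives (ii).

Let $y\in f(K)$, and let $a$ denote either of the last two expressions in (i). By \eqref{e:sand} and \eqref{e:equiv}, for each rational $d\geq0$ we have
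\[a>d\ \Longrightarrow\ \dim_* f^{-1}(y)>d\ \Longrightarrow\ a\geq d.\]
Both $a$ and $\dim_* f^{-1}(y)$ are non-negative, so they are equal. This proves (i).

Now let $\dim_T K\geq n$ and $\delta=\delta^n_*(K)$. The family $\{\emptyset\}$ is not $n$-separating by Lemma~\ref{l:sep} and Theorem~\ref{t:HW}~(i), so $\delta\geq0$. Hence $\varphi\leq\delta$, and by (i) no fiber has dimension greater than $\delta$. For the lower bound we may assume that $\delta>0$. If $0\leq d<\delta$, then $K$ is not $\iI_d$-negligible, so $L_d\neq\emptyset$. These compact sets are nested, so they have a common point $x_0$. They are $n$-full, so by Corollary~\ref{c:point} a generic $f$ has $f(x_0)\in\inter f(L_d)$ for all rational $d\in[0,\delta)$. Then \eqref{e:equiv} gives $\dim_* f^{-1}(f(x_0))\geq\delta$, which proves (iii).

Finally, let $\dim_*\in\{\dim_T,\dim_H,\dim_P\}$ and let $A$ be compact. If $\dim_T A<n$, then $\delta^n_*(A)=d^n_*(A)=-1$. Otherwise both numbers equal the largest dimension of a fiber of a generic $u\in C(A)$, by (iii) and Theorem~\ref{t:B}.
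\end{proof}

\subsection{Sharpness}
We show that $\delta^n_*$ cannot be replaced by $d^n_*$, even for dimensions determined by their values on compact sets.

\begin{theorem}\label{t:ex}
There is a function $\dim_*$ on the subsets of $[0,1]$ which is a regular dimension on $\iK([0,1])$, satisfies $\dim_* X=\sup\{\dim_* S:S\subset X \textrm{ is compact}\}$, and has $\delta^1_*([0,1])=0$ and $d^1_*([0,1])=1$.
\end{theorem}

\begin{proof}
M\'atrai \cite{Mt} constructed a $G_\delta$ $\sigma$-ideal $\iM\subset\iK(2^\NN)$ containing the singletons such that every dense $G_\delta$ subset of $2^\NN$ contains a compact set not in $\iM$. Let $\pi\colon2^\NN\to[0,1]$ be given by binary expansion, and let
\[\iJ=\{S\in\iK([0,1]):\pi^{-1}(S)\in\iM\}.\]
This is a $\sigma$-ideal containing the finite sets, so it is $1$-separating. It is $G_\delta$ by the second part of Fact~\ref{f:her}, since $S\mapsto\pi^{-1}(S)$ is upper semicontinuous. For $X\neq\emptyset$ let $\dim_* X=0$ if all compact subsets of $X$ are in $\iJ$, and $\dim_* X=1$ otherwise. Then $\delta^1_*([0,1])=0$.

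An $F_\sigma$ set $F\subset[0,1]$ with $\dim_T F<1$ is meager, so $\pi^{-1}([0,1]\setminus F)$ is a dense $G_\delta$ set. It contains a compact set $S\notin\iM$. Then $\pi(S)\notin\iJ$, so $\dim_*([0,1]\setminus F)=1$.
\end{proof}

\begin{remark}\label{r:CH}
Assume the continuum hypothesis, and let $K=[0,1]$ and $n=1$. List the dense $G_\delta$ subsets of $C(K)$ as $\iG_\alpha$, $\alpha<\omega_1$. We can recursively choose $f_\alpha,g_\alpha\in\iG_\alpha$ such that $f_\alpha$ is constant on no interval, $Z(g_\alpha)$ is uncountable and nowhere dense, and every $f_\beta$ is injective on every $Z(g_\alpha)$. Indeed, a generic function is injective on a given nowhere dense compact set. Moreover, if $f$ is constant on no interval, then the compact sets on which $f$ is injective form a $1$-separating $G_\delta$ family.

Give a non-empty compact set dimension $0$ if countably many fibers of the maps $f_\alpha$ cover it, and dimension $1$ otherwise. This dimension has all the properties of a regular one except measurability. The largest dimension of a fiber is $0$ for each $f_\alpha$ and $1$ for each $g_\alpha$, so it has no generic value.
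\end{remark}

\section{Upper box and Assouad dimensions}\label{s:box}

Here we prove Theorem~\ref{t:box}. For $t,c>0$ consider the compact sets $S$ with the following property: whenever $0<r<R$, each finite subset of $S$ with all mutual distances in $(r,R)$ has at most $c(R/r)^t$ elements. These sets form a closed hereditary family. The Assouad dimension of $S$ is the infimum of those $t$ for which $S$ has this property with some $c$. Fixing $R=1+\diam K$ gives the upper box dimension.

So in both cases $\{S\in\iK(K):\dim_* S<s\}$ is a countable union of closed hereditary families for each $s>0$. Both dimensions are finitely stable and invariant under closure, and they vanish on non-empty finite sets.

\begin{proof}[Proof of Theorem~\ref{t:box}]
A generic map has no zero outside $K_0$. By Theorem~\ref{t:transfer}, each fiber of a generic $f$ has at most $n$ points outside $K_0$, so its accumulation points lie in $K_0$.

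Fix a rational $s>0$ and write $\{S:\dim_* S<s\}=\bigcup_j\iF_j$ with $\iF_j$ closed and hereditary. As $\lambda$ is upper semicontinuous, $L=\{x\in K_0:\lambda(x)\geq s\}$ is compact. For the first formula it suffices to show that, for a generic $f$ and all $y$,
\begin{equation}\label{e:box}
\dim_* f^{-1}(y)\geq s\iff f^{-1}(y)\textrm{ has an accumulation point in } L.
\end{equation}
If there is no such point, then the fiber is the union of a finite set and a compact subset of $K_0\setminus L$. Finite stability gives $\dim_* f^{-1}(y)<s$.

For the converse let $N$ be the boundary of $L$ relative to $K_0$, which is nowhere dense in $K_0$. We claim that for all $f\in C(K)$, $\eps>0$, and $j$ there is a $g\in B(f,4\eps)$ such that $g=f$ on $N$ and
\begin{equation}\label{e:claim}
(g')^{-1}(y)\notin\iF_j\quad\textrm{for all } g'\in B(g,\eps)\textrm{ and } y\in B(f(L),\eps).
\end{equation}
Choose distinct $x_1,\dots,x_m\in L$ such that the balls $B(f(x_i),\eps)$ cover $f(L)$. Choose $\rho>0$ such that the sets $U_i=K_0\cap U(x_i,\rho)$ are disjoint and $f(U_i)\subset B(f(x_i),\eps)$. The set $K_0\cap B(x_i,\rho/2)$ is not in $\iF_j$, and it is a limit of finite subsets of $U_i\setminus N$. As $\iF_j$ is closed and hereditary, $U_i\setminus N$ contains finitely many disjoint closed balls of $K_0$ such that no member of $\iF_j$ meets all of them. Apply Lemma~\ref{l:plant} to all these balls, using the center $f(x_i)$ for those in $U_i$. This proves the claim.

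In \eqref{e:claim} we have $g'(N)\subset B(f(L),\eps)$. Hence for a generic $f$ no fiber over $f(N)$ belongs to any $\iF_j$. Next let $D\subset\RR^n$ be a closed ball with rational center and radius. A generic $f$ avoids the boundary of the closed set $\{f:D\subset f(L)\}$. In the interior of this set, \eqref{e:claim} gives a dense open set of maps having no fiber over $D$ in $\iF_j$. Altogether, a generic $f$ satisfies
\[\dim_* f^{-1}(y)\geq s\quad\textrm{for all } y\in f(N)\cup\inter f(L).\]
Let $x\in L$ be an accumulation point of $f^{-1}(y)$. If $x\in N$, we are done. Otherwise $x$ is interior to $L$ relative to $K_0$. Then $\dim_T L\geq n$ and $f^{-1}(y)\cap L$ is infinite, so $y\in\inter f(L)$ by Theorem~\ref{t:KB}. This proves \eqref{e:box}.

By compactness and finite stability there is an $x_0\in K_0$ with $\lambda(x_0)=\dim_* K_0$. Apply Corollary~\ref{c:point} and Theorem~\ref{t:KB} to the $n$-full sets $\cl(K_0\cap U(x_0,1/j))$. We find that $x_0$ is an accumulation point of its own fiber for a generic $f$. So the largest dimension of a fiber is $\dim_* K_0$.

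Finally, if $\dim_T F<n$, then $K_0\setminus F$ is dense in $K_0$, so $\dim_*(K\setminus F)\geq\dim_* K_0$. Equality holds for $F=K\setminus K_0$. Hence $d^n_*(K)=\dim_* K_0$.
\end{proof}

\begin{remark}\label{r:box}
Let $n=1$, and let $K\subset\RR^2$ consist of the origin and the circles $\{|x|=1/\log k\}$, $k\geq2$. For upper box dimension we have $\lambda(0)=2$, and $\lambda=1$ elsewhere. So a generic function has one fiber of dimension $2$, and all its other fibers have dimension at most $1$. Thus Theorem~\ref{t:main}~(ii) fails for finitely stable dimensions.
\end{remark}

\section{The boundary of generic images}\label{s:bd}

In this last section we prove Theorem~\ref{t:bd}. By \eqref{e:core} we have $\partial f(K_0)\subset\partial f(K)$ for a generic $f$. Also, a segment as in (ii) joins $\inter f(K_0)$ to $\RR^n\setminus f(K_0)$. So we may and do assume that $K$ is $n$-full.

Recall that $y$ is a \emph{stable value} of $g$ if $y\in g'(K)$ for all $g'$ near $g$. Adding constants to $g'$ shows that this is an open condition on the pair $(y,g)$, and that stable values lie in $\inter g(K)$.

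\begin{lemma}\label{l:attach}
Let $f\in C(K)$ and $\eps,\eta>0$. For $1\leq i\leq m$ let $T_i$ be the union of a closed ball $D_i\subset\RR^n$ and a path from a point $p_i\in f(K)$ to the center of $D_i$. Assume that $\diam T_i\leq\eps$. Then there is a $g\in B(f,\eps+\eta)$ such that
\[g(K)\subset B(f(K),\eta)\cup\bigcup_{i=1}^mT_i,\]
and all points of $\bigcup_i\inter D_i$ are stable values of $g$.
\end{lemma}

\begin{proof}
As $K$ has no isolated points, there are disjoint closed balls $B_i\subset K$ with $f(B_i)\subset B(p_i,\eta)$. Choose $f_1\in B(f,\eta)$ equal to $p_i$ on $B_i$, and choose closed balls $A_i\subset\inter B_i$.

Let $W_i$ be the space obtained by gluing one end of an interval to the center of $D_i$. It is an absolute retract, and there is a natural map $W_i\to T_i$ sending the free end to $p_i$. Map $A_i$ into $D_i\subset W_i$ as in Theorem~\ref{t:HW}~(ii), send $\partial B_i$ to the free end, and extend to a map $B_i\to W_i$. On $B_i$ let $g$ be the composition $B_i\to W_i\to T_i$, and let $g=f_1$ elsewhere. This map has the required properties.
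\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bd}]
(i) Fix an open ball $V\subset\RR^n$, a number $0<s<n$, and $j\in\NN^+$. Call $f$ \emph{good} if $V\cap\partial f(K)$ is empty, or if for some $r<1/j$ it contains at least $r^{-s}$ points with mutual distances greater than $r$. We show that each non-empty open $\iW\subset C(K)$ contains a non-empty open set of good maps.

We may assume that there are $f\in\iW$ and $p\in V\cap\partial f(K)$. Choose $\eps>0$ with $U(p,\eps)\subset V$ and $U(f,3\eps)\subset\iW$, and a closed cube $Q\subset U(p,\eps)\setminus f(K)$. Divide $Q$ into $M^n$ cubes of side $2r$. Here $M$ is so large that $r<1/j$ and $M^n\geq r^{-s}$. In the $i$th cube pick distinct points $a_i,b_i$ within distance $r/5$ of its center.

Since $n\geq2$, there are small balls $D_i$ centered at $a_i$, and paths from $p$ to $a_i$, which lie in $U(p,\eps)$ and avoid all the points $b_k$. Apply Lemma~\ref{l:attach} with $\eta<\min\{\eps,\dist(Q,f(K))\}$. We obtain a $g\in\iW$ which omits every $b_i$ and has every $a_i$ as a stable value. For all $g'$ near $g$, each segment $[a_i,b_i]$ meets $\partial g'(K)$. So these maps are good.

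Let $V$, $s$, and $j$ vary over suitable countable sets. It follows that for a generic $f$ every non-empty relatively open subset of $\partial f(K)$ has upper box dimension $n$. A non-empty compact subset of $\RR^n$ with this property has packing dimension $n$, see \cite[Corollary~3.9]{F}.

(ii) Fix disjoint closed balls $D,D'\subset\RR^n$ with rational centers and radii. Let $\iW$ be the interior of
\[\{f\in C(K):D\subset f(K)\textrm{ and } D'\cap f(K)=\emptyset\}.\]
Let $\iV$ be the set of maps $g$ with the following property. Each segment $[a,b]$ with $a\in D$ and $b\in D'$ contains distinct points $a,b',a',b$, in this order, such that $b'\notin g(K)$ and $a'$ is a stable value of $g$. The set $\iV$ is open, since $D\times D'$ is compact. We show that $\iV\cap\iW$ is dense in $\iW$.

Let $f\in\iW$ and $0<3\eps<\dist(D',f(K))$, and write $\rho(z)=\dist(z,f(K))$. Cover the compact set $\{\rho=3\eps\}$ by the interiors of finitely many closed balls $D_i$ of radius $\eps$ centered on it. Join each center to a nearest point of $f(K)$ by a semicircle. Lemma~\ref{l:attach} with $\eta=\eps$ gives a map $g\in B(f,5\eps)$.

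A segment $[a,b]$ as above contains a point $a'$ with $\rho(a')=3\eps$, and this is a stable value of $g$. Between $a$ and $a'$ there is a non-degenerate interval on which $\eps<\rho<2\eps$. This interval misses $B(f(K),\eps)$ and the balls $D_i$, and it meets the semicircles in a finite set. So it contains a point $b'\notin g(K)$. Hence $g\in\iV$, and density follows.

A generic $f$ avoids the boundaries of the closed sets $\{f:D\subset f(K)\}$. Therefore it belongs to $\iV$ for every pair $D,D'$ with $D\subset f(K)$ and $D'\cap f(K)=\emptyset$. So each segment $[a,b]$ joining $\inter f(K)$ to $\RR^n\setminus f(K)$ contains two disjoint segments of the same kind, namely $[a,b']$ and $[a',b]$. Each such segment meets the compact set $\partial f(K)$. Iterating, we find $2^{\aleph_0}$ points in $[a,b]\cap\partial f(K)$.

(iii) If $\iH^{n-1}(X)<\infty$, then almost every line parallel to the last coordinate axis meets $X$ in a finite set, see \cite[Theorem~7.7]{Ma}. So a set of $\sigma$-finite measure meets almost every such line in a countable set. For a generic $f$ the set $\inter f(K)$ is non-empty by Corollary~\ref{c:point}. Thus the lines in this direction which meet it form a set of positive measure, and by (ii) each of them meets $\partial f(K)$ in an uncountable set.
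\end{proof}

\end{document}
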